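\documentclass[preprint,eqsecnum,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Black holes, brick walls and the entropy of a smooth exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The brick-wall model is considered self-consistent because, at the Hawking temperature, the thermal energy near the wall should cancel the negative energy of the Boulware state. For 't~Hooft's mirror the cancellation is incomplete: the remaining mass is of the same order as the thermal mass. We show that other perfectly reflecting walls do achieve it. If a wall at altitude $\alpha$ responds like a horizon to Euclidean modes of momentum up to $\mu$, the stress tensor of a scalar field at altitude $z\ge e\alpha$ differs from its Hartle-Hawking value by at most $C\mu^4(\alpha/z)^{2\mu\alpha+2}$. We construct such walls and prove that their least entropy is asymptotically $c_*A\mu^2$, where $A$ is the area and $c_*$ is explicit. When this equals the Bekenstein-Hawking entropy, back-reaction is negligible beyond $O(\ln M)$ Planck lengths. No linear spherical wall of that entropy reproduces the Hartle-Hawking correlator equally well at a parametrically lower altitude.
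\end{abstract}

\maketitle

\section{Introduction}

A black hole of area $A$ and surface gravity $\kappa$ has entropy and temperature~\cite{BH}
\begin{equation}
 S_{BH}=\frac{A}{4l_{pl}^2},\qquad T_H=\frac{\kappa}{2\pi}
\end{equation}
in units with $\hbar=1$. 't~Hooft~\cite{tHooft} reproduced $S_{BH}$ as the entropy of ${\cal N}$ fields heated to $T_H$ outside a mirror, placed at proper altitude $\alpha=l_{pl}\sqrt{{\cal N}/90\pi}$ above the gravitational radius $r_0$. For a Schwarzschild mass $M$ the hot fields weigh $3M/8$, which seems to invalidate the use of a fixed background.

Mukohyama and Israel~\cite{MI} answered this objection. The ground state outside the wall is a Boulware state, whose energy density is negative. At temperature $T_H$, they argued, it cancels the thermal energy and leaves the Hartle-Hawking stress tensor, of order $r_0^{-4}$. Their argument treats the excitations as a gas and uses the Boulware stress tensor of the geometry without a wall.

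Later work has built on this picture. The removal of the wall was analyzed in two dimensions in Ref.~\cite{MM}, and the model was carried over to anti-de~Sitter space in Ref.~\cite{KO}. Brick-wall correlators were found to approach those of a black hole as $\alpha\to0$~\cite{BDK}. Mathur and Mehta~\cite{Mathur} used the leading-order cancellation to argue that every sufficiently compact object has the Hawking temperature. Three problems remain.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The mirror polarizes the vacuum~\cite{mirror}, and this contribution does not cancel. At altitudes $\alpha\ll z\ll r_0$ the energy density of a minimally coupled scalar differs from its Hartle-Hawking value by
\begin{equation}
 \Delta\rho\simeq-\frac{1}{8\pi^2z^4\ln(z/\alpha)}\quad\mbox{(Dirichlet)},\qquad
 \Delta\rho\simeq\frac{2\alpha^2}{3\pi^2z^6}\quad\mbox{(Neumann)}.
 \label{DN}
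\end{equation}
This is the known Casimir stress outside a cylinder~\cite{RS}, with Euclidean time as the angle. The Dirichlet value is $60/\ln(z/\alpha)$ times as large as the gas density it was meant to cancel. In both cases the remaining mass is of order $M$.
\item Convergence as $\alpha\to0$ does not settle the matter, because the entropy diverges in that limit. Self-consistency requires an estimate at fixed entropy.
\item It has been proposed that the wall should carry degrees of freedom of its own~\cite{GKP,Terashima}. These proposals do not determine which degrees of freedom give a Hartle-Hawking exterior, or how much entropy they must have.
\end{enumerate}

We solve these problems for a free scalar field and linear walls. The key observation is that {\it the equilibrium state depends on the wall only through its response at the Matsubara frequencies}. A wall that reflects perfectly at all real frequencies can respond exactly like a horizon at the first $N$ of these imaginary frequencies. The remainder (\ref{DN}) is then replaced by one that falls as $z^{-2N-2}$, which removes (a).

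The least entropy of such a wall turns out to be $c_*AN^2/\alpha^2$ at large $N$. One can therefore increase $N$ and $\alpha$ together, at fixed entropy, and make the remainder exponentially small. This removes (b), and the wall that attains the minimum answers (c). The conclusion of Ref.~\cite{MI} then holds, with a proved error bound, outside a layer of thickness $l_{pl}\ln(r_0/l_{pl})$. By (\ref{DN}), even the Neumann mirror needs a layer of thickness $(l_{pl}r_0^2)^{1/3}$.

Several ingredients come from elsewhere. Boundary conditions that become invisible as $\alpha\to0$ are called shrinkable~\cite{shrink}. Conditions that are exact for the first $N$ multipoles are used in numerical analysis and in approximate cloaking~\cite{multipole}. Finite baths are fitted at Matsubara frequencies in dynamical mean-field theory~\cite{CK}, and Gaussian quadrature has been used to replace a half-line by a finite chain~\cite{DK}. Our lower bound adapts the classical argument of Chebyshev, Markov and Stieltjes~\cite{Szego}. What is new, to our knowledge, is the construction for a horizon, the stress bound at fixed entropy, and the matching upper and lower bounds on the entropy.

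Section~\ref{sec:states} gives an exact formula for the difference between the two states. Section~\ref{sec:walls} explains the mechanism, states the results and applies them to back-reaction. The proofs are in Sec.~\ref{sec:proofs}, and Sec.~\ref{sec:summary} discusses their scope. Equation (\ref{DN}) is derived in the Appendix.

\section{The topped-up Boulware and Hartle-Hawking states}
\label{sec:states}

We consider a minimally coupled real scalar field of mass $m_\phi\ge0$ in the metric
\begin{equation}
 ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+r^2d\Omega^2 .
\end{equation}
The field vanishes on a container at $r=L$. We assume that $f$ is smooth, that $f(r_0)=0$, and that $df/dr>0$ on $[r_0,L]$. This covers the Schwarzschild and non-extremal Reissner-Nordstr\"om geometries and their anti-de~Sitter versions. We put $A=4\pi r_0^2$ and $2\kappa=df/dr|_{r_0}$.

Define the altitude $z$ by $d\ln z=\kappa\,dr/f$, normalized so that $f/\kappa^2z^2\to1$ at $r_0$. It equals the proper altitude up to a relative error $O(z^2/r_0^2)$. The wall is at $z=\alpha$, with $\alpha/r_0$ small. We use $y=\ln(z/\alpha)$ as radial coordinate, with the container at $y=Y$, and a prime denotes $d/dy$. Frequencies are measured in units of $\kappa$, so the Matsubara frequencies at $T_H$ are the integers.

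The letters $c,C$ denote positive constants that depend only on the dimensionless parameters of the background, such as $L/r_0$ and $m_\phi r_0$. They never depend on the wall, on $\alpha$ or on mode numbers.

A partial wave $\phi=e^{\nu\kappa t}\psi(y)Y_{lm}/r$ obeys
\begin{equation}
 \psi''=(\nu^2+V)\psi,\qquad V=U+\frac{r''}{r},\qquad
 U=\frac{f}{\kappa^2}\left[\frac{l(l+1)}{r^2}+m_\phi^2\right].
 \label{radial}
\end{equation}
Let $x=x_l=\sqrt{V(0)}$. Then $c(l+1)\le xr_0/\alpha\le C(l+1)$, and $x/\alpha\simeq l/r_0$ is the transverse momentum when $l$ is large.

The potential $V$ is linear in $l(l+1)$. Both coefficients are smooth, positive for $r>r_0$, and have a simple zero at $r_0$. Hence, uniformly in $l$,
\begin{equation}
 c\le\frac{V}{x^2e^{2y}}\le C,\qquad
 \frac{V}{x^2e^{2y}}=1+O\!\left(\frac{z^2+\alpha^2}{r_0^2}\right),\qquad
 |V'|+\left(\frac{r'}{r}\right)^2\le CV .
 \label{Vprop}
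\end{equation}
For the same reason, $V(y_2)\ge V(y_1)$ whenever $y_2\ge y_1$ and $y_1\le1$.

By a {\it wall} we mean a set of oscillators $q_j$ attached to each partial wave at $y=0$. The kinetic and potential energies are given by
\begin{align}
 2{\cal K}&=\int_0^Y\dot\psi^2dy+\sum_j\frac{\sigma_j}{\Omega_j^2}\dot q_j^2,\nonumber\\
 2{\cal V}&=\int_0^Y(\psi'^2+V\psi^2)dy+\lambda\psi(0)^2+\sum_j\sigma_j[q_j-\psi(0)]^2 .
 \label{energy}
\end{align}
The parameters $\lambda\ge0$ and $\sigma_j,\Omega_j>0$ may depend on $l$, and we require $\sum\sigma_j/\Omega_j^2<\infty$. Eliminating the $q_j$ gives the boundary condition
\begin{equation}
 \psi'(0)=\Lambda(\nu)\psi(0),\qquad
 \Lambda(\nu)=\lambda+\sum_j\frac{\sigma_j\nu^2}{\nu^2+\Omega_j^2}.
 \label{Lambda}
\end{equation}
Since $\Lambda(i\omega)$ is real, the wall reflects perfectly. The Dirichlet and Neumann mirrors have no oscillators, and have $\lambda=\infty$ and $\lambda=r'/r$ respectively.

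This class also contains any static, lossless, linear body of finite optical depth that the field penetrates. To see this, let $\Omega_j$ be its frequencies with $\psi(0)$ held at zero. Let $h_j$ be the components, along those modes, of the static interior solution with $\psi(0)=1$. Expanding in the modes gives (\ref{energy}) with $\sigma_j=\Omega_j^2h_j^2$.

The ground state of (\ref{energy}) is the Boulware state of the wall. Its Gibbs state at $T_H$ is the topped-up Boulware state~\cite{PVI}. The entropy of that state is a sum over the normal modes of all partial waves,
\begin{equation}
 S=\sum s(\omega),\qquad
 s(\omega)=\frac{2\pi\omega}{e^{2\pi\omega}-1}-\ln(1-e^{-2\pi\omega}),
\end{equation}
where $s$ is decreasing. Its Euclidean two-point function, with $\tau=i\kappa t$, is
\begin{equation}
 G=\frac{1}{2\pi r_1r_2}\sum_{n=-\infty}^{\infty}\sum_{l,m}
 e^{in(\tau_1-\tau_2)}Y_{lm}(1)Y_{lm}^*(2)\,g_{nl}(y_1,y_2).
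\end{equation}
Here $g_{nl}$ is the Green function of $-\partial_y^2+n^2+V$ with the condition (\ref{Lambda}) at $\nu=n$.

The Hartle-Hawking state~\cite{HH} has no wall, and its modes are regular at the Euclidean horizon. Let $\psi_\nu$ be the solution of (\ref{radial}) asymptotic to $e^{\nu y}$ as $y\to-\infty$, and put
\begin{equation}
 F(\nu)=\psi_\nu(0),\qquad H(\nu)=\psi_\nu'(0)/\psi_\nu(0).
\end{equation}
For $y\ge0$, the function $g^{HH}_{nl}$ is obtained by replacing $\Lambda(n)$ with $H(|n|)$. Thus $H$ is the response of the horizon.

For $n\ge0$, $H(n)$ is the minimum of $\int_{-\infty}^0[h'^2+(n^2+V)h^2]dy$ subject to $h(0)=1$. Restricting the integral to $[-1,0]$ bounds it below, and an exponential trial function bounds it above:
\begin{equation}
 c\min(x,x^2)\le H(n)\le\sqrt{n^2+x^2}.
 \label{Hbounds}
\end{equation}

Let $\chi=\chi_{nl}$ solve (\ref{radial}) at $\nu=n$ with $\chi(0)=1$ and $\chi(Y)=0$. It is positive, decreasing and convex on $[0,Y)$. With $D=-\chi'(0)$ we have $g_{nl}(0,0)=1/[\Lambda(n)+D]$, and
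\begin{equation}
 g_{nl}-g_{nl}^{HH}=\gamma_{nl}\,\chi(y_1)\chi(y_2),\qquad
 \gamma_{nl}=\frac{1}{\Lambda(n)+D}-\frac{1}{H(|n|)+D}.
 \label{gamma}
\end{equation}
In particular $|\gamma_{nl}|\le1/D$ for every wall.

Renormalization does not affect the difference $\Delta T^a_b$ between the stress tensors of the two states. It is found by differentiating (\ref{gamma}) and letting the points coincide. With $v=\chi/r$,
\begin{equation}
 \Delta\rho=\frac{\kappa^2}{16\pi^2f}\sum_{n,l}(2l+1)\gamma_{nl}
 \left[v'^2-n^2v^2+Uv^2\right].
 \label{drho}
\end{equation}
For the radial pressure $\Delta P$ the bracket is $v'^2-n^2v^2-Uv^2$. For the tangential pressure it is $-v'^2-(n^2+fm_\phi^2/\kappa^2)v^2$. The other components vanish by symmetry. Therefore
\begin{equation}
 |\Delta T^a_b|\le\frac{C}{r_0^2z^2}\sum_{n,l}(2l+1)|\gamma_{nl}|\,w,\qquad
 w=\chi'^2+(n^2+V)\chi^2 .
 \label{Tsum}
\end{equation}

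To estimate $w$, define $W(y)=\int_y^Yw\,dy=-\chi\chi'$, so that $W(0)=D$. Since $w\ge2\sqrt{n^2+V}\,|\chi\chi'|$, we have for $y_2\ge y_1$
\begin{equation}
 W(y_2)\le W(y_1)\exp\left(-2\int_{y_1}^{y_2}\sqrt{n^2+V}\,dy\right),\qquad
 -\frac{\chi'(y)}{\chi(y)}\ge\min_{[y,Y]}\sqrt{n^2+V}.
 \label{decay}
\end{equation}
Moreover $w'=4(n^2+V)\chi\chi'+V'\chi^2\le Cw$. Averaging over $[y-\delta,y]$ then gives
\begin{equation}
 w(y)\le C\,W(y-\delta)/\delta,\qquad 0<\delta\le\min(1,y).
 \label{point}
\end{equation}
These bounds show that the sums converge absolutely and locally uniformly for $y>0$.

\section{Brick walls of finite order}
\label{sec:walls}

Let $N$ be a positive even integer. We say that a wall has {\it order $N$} if
\begin{equation}
 \Lambda(n)=H(n)\quad\mbox{for $n=0,1,\dots,N$ and all $l$ with $x_l\le N$.}
 \label{order}
\end{equation}
At the wall, the momenta along the Euclidean time circle and along the sphere are $n/\alpha$ and $x/\alpha$. The wall is thus invisible to Euclidean modes for which both are at most
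\begin{equation}
 \mu=N/\alpha .
\end{equation}

A heuristic argument shows why this costs entropy. Neglect $V$, so that $H=\nu$. The reflection amplitude $(\nu-\Lambda)/(\nu+\Lambda)$ must vanish at $\nu=1,\dots,N$ and have unit modulus at $\nu=i\omega$. The simplest choice is $\prod_{n=1}^N(n-\nu)/(n+\nu)$, whose phase at low frequency is about $-2\omega\ln N$. A slow wave therefore returns as if from a mirror at the lower altitude $\alpha/N=1/\mu$.

For transverse momentum $k$ this suggests a cavity of length about $\ln(\mu/k)$ in $y$. The correct length will prove to be $b=\ln(2\mu/k)$, with frequencies $(j-\frac12)\pi/b$. We define the entropy of one cavity, and its integral over $k<\mu$, by
\begin{equation}
 {\cal S}(b)=\sum_{j\ge1}s\!\left(\frac{(j-\frac12)\pi}{b}\right),\qquad
 c_*=\frac{1}{2\pi}\int_0^1{\cal S}\!\left(\ln\frac2u\right)u\,du .
 \label{cstar}
\end{equation}
Extending the integral to $u=2$ changes it by less than $10^{-5}$. Expanding $s$ in exponentials then gives the series $4\pi\sum_{i,j\ge1}(2j-1)K_2\big(2\pi\sqrt{2i(2j-1)}\big)$, which is dominated by its first term. Thus $c_*\simeq9\times10^{-4}$.

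Our results are the following three statements, proved in Sec.~\ref{sec:proofs}.

\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item For every wall of order $N$, and everywhere between $z=e\alpha$ and the container,
\begin{equation}
 |\Delta T^a_b|\le C\mu^4(\alpha/z)^{2N+2}.
 \label{I}
\end{equation}
\item Walls of order $N$ exist. As $N\to\infty$ with $N\alpha/r_0\to0$, the infimum of their entropies is
\begin{equation}
 S_{min}=[c_*+o(1)]\,A\mu^2 .
 \label{II}
\end{equation}
This asymptotic value is attained with at most $N/2$ oscillators per partial wave.
\item Call a wall at altitude $a$ {\it $\epsilon$-accurate} if $|g_{nl}/g^{HH}_{nl}-1|\le\epsilon$ for all $n,l$, with both points on its surface. No condition of the form (\ref{order}) is assumed. As $\epsilon\to0$ with $(a/r_0)\ln(1/\epsilon)\to0$, the infimum $S_\epsilon$ of the entropies of such walls satisfies
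\begin{equation}
 \frac{c_*}{16}-o(1)\le\frac{S_\epsilon\,a^2}{A\ln^2(1/\epsilon)}\le\frac{e^2c_*}{4}+o(1).
 \label{III}
\end{equation}
\end{enumerate}

We now apply these statements to ${\cal N}$ identical fields. Let $r_0/l_{pl}\to\infty$ with ${\cal N}$ and the dimensionless parameters of the background fixed. Take the wall of (II), with $N$ the least even integer not below $2\ln(\mu r_0)$ and
\begin{equation}
 \mu^{-1}=2l_{pl}\sqrt{c_*{\cal N}},\qquad \alpha=N/\mu .
 \label{choice}
\end{equation}
Like 't~Hooft's altitude, $\mu^{-1}$ depends only on the number of fields. Equations (\ref{I}) and (\ref{II}) give, for all the fields together,
\begin{equation}
 S=[1+o(1)]S_{BH},\qquad
 |\Delta T^a_b|\le\frac{C{\cal N}}{r_0^4}\left(\frac{e\alpha}{z}\right)^{2N+2}\quad(z\ge e\alpha).
 \label{main}
\end{equation}

We count the layer $\alpha<z<e\alpha$ as part of the wall, as Sec.~\ref{sec:states} allows. The result is a perfect reflector with a discrete spectrum and entropy $S_{BH}$, outside which $\Delta T^a_b=O({\cal N}r_0^{-4})$ right up to the surface.

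To find its back-reaction, replace $f$ by $f-2l_{pl}^2\delta m/r$ in the metric and multiply $g_{tt}$ by $e^{2\Phi}$. The linearized Einstein equations are
\begin{equation}
 \frac{d\,\delta m}{dr}=4\pi r^2\Delta\rho,\qquad
 \frac{d\Phi}{dr}=\frac{4\pi l_{pl}^2r}{f}(\Delta\rho+\Delta P).
\end{equation}
Integrating inward from $L$ with (\ref{main}) gives $|\delta m|\le C{\cal N}\alpha^2/r_0^3$. Hence, for all $z\ge e\alpha$,
\begin{equation}
 \frac{l_{pl}^2|\delta m|}{rf}+|\Phi|\le C{\cal N}\,\frac{l_{pl}^2}{r_0^2}.
\end{equation}
The relative change of the metric is small even where $f$ is nearly zero.

Finally, the proof of (III) shows that this wall is $\epsilon$-accurate with $\epsilon=2(\mu r_0)^{-4}$. Its surface is at $a\simeq2e\ln(\mu r_0)/\mu$. By (\ref{III}), any wall of that accuracy with $S\le S_{BH}$ has
\begin{equation}
 a\ge[1-o(1)]\ln(\mu r_0)/\mu .
\end{equation}
The logarithm is therefore unavoidable, and our altitude is within a factor $2e$ of the lowest possible one.

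\section{Walls of finite order revisited}
\label{sec:proofs}

We first prove the stress bound. We then construct a wall, find its spectrum and entropy, and show that no other wall does better.

{\it The stress bound.} Let $X=\max(|n|,x_l)$. For a wall of order $N$, only terms with $X>N$ survive in (\ref{Tsum}). For $y\ge1$ we apply (\ref{point}) with $\delta=1/N$, and then (\ref{decay}):
\begin{equation}
 |\gamma_{nl}|\,w(y)\le CN\,\frac{W(y-1/N)}{W(0)}\le CNe^{-2X(y-1/N)} .
\end{equation}
At most $C(N+i)^3r_0^2/\alpha^2$ triples $(n,l,m)$ have $X\le N+i$. Since $y-1/N\ge\frac12$,
\begin{equation}
 |\Delta T^a_b|\le\frac{CN}{\alpha^2z^2}\sum_{i\ge0}(N+i+1)^3e^{-2(N+i)(y-1/N)}
 \le\frac{CN^4}{\alpha^2z^2}e^{-2Ny}.
\end{equation}
This is statement (I).

{\it Construction of the wall.} We use a standard result of scattering theory~\cite{CS}. For an exponentially decaying potential $V\ge0$ on a half-line, the Dirichlet problem has purely absolutely continuous spectrum. Its spectral measure is $(2/\pi)\omega^2d\omega/|F(i\omega)|^2$, where $F$ is the Jost function. Since $-H$ is the Weyl function of this problem,
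\begin{equation}
 H(\nu)=H(0)+\frac2\pi\int_0^\infty\frac{\nu^2}{\nu^2+\omega^2}\,\frac{d\omega}{|F(i\omega)|^2}.
 \label{spectral}
\end{equation}
Comparison with (\ref{Lambda}) shows that the horizon acts as a continuum of oscillators.

Introduce the measure
\begin{equation}
 d\varpi=\frac2\pi\,\frac{d\omega}{\Pi(\omega)|F(i\omega)|^2},\qquad
 \Pi(\omega)=\prod_{n=1}^N(n^2+\omega^2).
\end{equation}
Because $F\to1$ at large $\omega$, its moments in $\omega^2$ are finite up to order $N-1$. Gaussian quadrature~\cite{Szego} gives nodes $0<\bar\Omega_1<\dots<\bar\Omega_{N/2}$ and weights $\varpi_j>0$ that integrate every polynomial in $\omega^2$ of degree at most $N-1$ exactly. For $x\le N$ we choose
\begin{equation}
 \lambda=H(0),\qquad\Omega_j=\bar\Omega_j,\qquad\sigma_j=\varpi_j\Pi(\bar\Omega_j).
 \label{Gauss}
\end{equation}
For $x>N$ we take $\lambda=0$ and no oscillators.

For $1\le n\le N$, the function $n^2\Pi(\omega)/(n^2+\omega^2)$ is one of the polynomials integrated exactly. Equations (\ref{Lambda}) and (\ref{spectral}) therefore agree at $\nu=0,\dots,N$, and the wall has order $N$.

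{\it Its spectrum.} From now on $x\le N$, and $o(1)$ refers to the limit in (II) and is uniform in $l$. Write $(1+\nu)_p=(1+\nu)\cdots(p+\nu)$. For the Rindler potential $V_0=x^2e^{2y}$ the Jost function is
\begin{equation}
 F_0(\nu)=\Gamma(1+\nu)\left(\frac x2\right)^{-\nu}I_\nu(x)
 =\sum_{p\ge0}\frac{(x/2)^{2p}}{p!\,(1+\nu)_p}.
 \label{F0}
\end{equation}
The product formula for Bessel functions (Eq.~10.31.3 of Ref.~\cite{DLMF}) gives
\begin{equation}
 |F_0(i\omega)|^2=\sum_{p\ge0}\binom{2p}{p}\frac{(x/2)^{2p}}{|(1+i\omega)_p|^2}\ge1 .
 \label{modulus}
\end{equation}

To pass to the true potential, write $\psi_{i\omega}=\psi^{(0)}h$, where $\psi^{(0)}$ is the solution for $V_0$. Then
\begin{equation}
 h(y)=1+\int_{-\infty}^ydy_1\int_{-\infty}^{y_1}dy_2
 \left[\frac{\psi^{(0)}(y_2)}{\psi^{(0)}(y_1)}\right]^2[V(y_2)-V_0(y_2)]\,h(y_2).
\end{equation}
Now $|\psi^{(0)}(y)|^2$ is given by (\ref{modulus}) with $x$ replaced by $xe^y$, so it increases with $y$. The squared ratio thus has modulus at most one. Iteration and (\ref{Vprop}) give $|h(0)-1|\le\exp(Cx^2\alpha^2/r_0^2)-1$. Hence $F(i\omega)=[1+o(1)]F_0(i\omega)$, uniformly for all real $\omega$.

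Next we truncate (\ref{F0}) to obtain a real polynomial of degree $N$,
\begin{equation}
 E(\nu)=\sum_{p=0}^N\frac{(x/2)^{2p}}{p!}\prod_{n=p+1}^N(n+\nu).
 \label{E}
\end{equation}
For ${\rm Re}\,\nu\ge0$ the omitted terms obey
\begin{equation}
 |(1+\nu)_NF_0-E|\le\frac{(x/2)^{2N}}{N!}\sum_{i\ge1}\left(\frac{x}{2N}\right)^{2i}
 \le\frac{(x/2)^{2N}}{N!}.
\end{equation}
The term $p=N$ of (\ref{modulus}) gives $|(1+i\omega)_NF_0|^2\ge\binom{2N}{N}(x/2)^{2N}$. On the imaginary axis we therefore have
\begin{equation}
 \left|\frac{E}{(1+\nu)_NF_0}-1\right|\le\frac{(x/2)^N}{\sqrt{(2N)!}}\le\left(\frac e4\right)^N .
 \label{trunc}
\end{equation}

The function $F_0$ has no zeros for ${\rm Re}\,\nu>0$, since a zero would be a bound state of $V_0\ge0$. It also tends to one at infinity there. By the maximum principle, (\ref{trunc}) holds throughout the right half-plane. All zeros of $E$ therefore have ${\rm Re}\,\nu<0$. It follows that $\theta(\omega)=\arg E(i\omega)$ increases from $0$ to $N\pi/2$ on $\omega\ge0$. We have also shown that, uniformly in $\omega$,
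\begin{equation}
 d\varpi=[1+o(1)]\,\frac2\pi\,\frac{d\omega}{|E(i\omega)|^2}.
 \label{BS}
\end{equation}

The weight $|E|^{-2}$ is of Bernstein-Szeg\H{o} type~\cite{Szego}, and its Gaussian nodes can be found exactly. Closing the contour in the right half-plane gives
\begin{equation}
 \int_{-\infty}^\infty\omega^{2p}\,\frac{{\rm Re}\,E(i\omega)}{|E(i\omega)|^2}\,d\omega
 ={\rm Re}\int_{-\infty}^\infty\frac{\omega^{2p}\,d\omega}{E(i\omega)}=0,\qquad 2p\le N-2 .
\end{equation}
So ${\rm Re}\,E(i\omega)$ is the orthogonal polynomial, and its zeros are at $\theta=(j-\frac12)\pi$.

For any measure, the squared nodes are the eigenvalues of the form $\int\omega^2Q^2d\varpi$ relative to $\int Q^2d\varpi$, on even polynomials $Q(\omega)$ of degree at most $N-2$. The min-max principle and (\ref{BS}) give
\begin{equation}
 \bar\Omega_j=[1+o(1)]\,\theta^{-1}\big((j-\tfrac12)\pi\big).
 \label{nodes}
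\end{equation}
At $\nu=i\omega$, each term of (\ref{E}) has argument between $0$ and $\omega\sum_{n\le N}1/n$. Hence ${\rm Re}\,E>0$ until the latter reaches $\pi/2$, and for every $x\le N$
\begin{equation}
 \bar\Omega_1\ge c/\ln N .
 \label{lowest}
\end{equation}

For $x\ge N^{1/3}$ we can be more precise. By (\ref{F0}) and (\ref{trunc}),
\begin{equation}
 \theta=\arg\Gamma(N+1+i\omega)-\omega\ln(x/2)+\arg I_{i\omega}(x)+o(1).
\end{equation}
Let $0\le\omega\le N^{1/4}$. The first term is then $\omega\ln N+o(1)$ by Stirling's formula. For the third we use (Eq.~10.32.4 of Ref.~\cite{DLMF})
\begin{equation}
 \pi I_{i\omega}(x)=\int_0^\pi e^{x\cos\varphi}\cosh\omega\varphi\,d\varphi
 -i\sinh\pi\omega\int_0^\infty e^{-x\cosh u-i\omega u}du .
\end{equation}
The first integral is real and at least $\pi$. The rest is $O(e^{\pi\omega-x})=o(1)$. So $\theta=b\omega+o(1)$, and
\begin{equation}
 \bar\Omega_j=[1+o(1)]\frac{(j-\frac12)\pi}{b},\qquad b=\ln\frac{2N}{x},
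 \label{freq}
\end{equation}
whenever $x\ge N^{1/3}$ and $(j-\frac12)\pi/b\le N^{1/5}$.

{\it Its entropy.} We must still allow for the coupling of the oscillators to the field. Replace the wall terms in $2{\cal V}$ by $\min_\xi[\lambda\xi^2+\sum\sigma_j(q_j-\xi)^2]$. This lowers every frequency and so raises the entropy. It also separates the system into a field with $\psi'(0)=0$ and a finite set of oscillators.

For the field we use $V\ge cx^2e^{2y}$, and insert a Neumann condition where this lower bound equals $\omega^2$. A partial wave has no mode below $\omega$ unless $x<C\omega$. In that case it has at most $1+(\omega/\pi)\ln(C\omega/x)$ such modes. Summing over $l,m$ gives at most $C(\omega^2+\omega^3)A/\alpha^2$ modes. Integrating against $-ds/d\omega=\pi^2\omega/\sinh^2\pi\omega$ bounds the entropy of the field by $CA/\alpha^2=o(A\mu^2)$.

For the oscillators, the inverse of the stiffness matrix is $\delta_{ij}/\sigma_j+1/\lambda$. Their inverse squared frequencies $\omega_j^{-2}$ are thus the eigenvalues of ${\rm diag}(\bar\Omega_j^{-2})$ plus a positive matrix of rank one. Calling the norm of that matrix $B$, we have
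\begin{equation}
 \omega_j^{-2}\le\bar\Omega_j^{-2}+B,\qquad
 B=\frac1\lambda\sum_j\frac{\sigma_j}{\bar\Omega_j^2}
 \le(1+\bar\Omega_1^{-2})\frac{H(1)-H(0)}{H(0)}
 \le\frac{C\ln^2N}{\min(x,x^2)} .
\end{equation}
The first bound on $B$ uses $\Lambda(1)=H(1)$. The second uses (\ref{Hbounds}), (\ref{lowest}) and the inequality $H(1)-H(0)\le1+o(1)$, which follows from (\ref{spectral}) and (\ref{modulus}).

There are at most $CN^{2/3}A/\alpha^2$ partial waves with $x<N^{1/3}$. Each has $N/2$ oscillator modes, and each mode has $s\le C\ln[N/\min(1,x)]$. Together they contribute at most $CN^{5/3}(\ln N)A/\alpha^2=o(A\mu^2)$.

For $x\ge N^{1/3}$ we have $BN^{1/4}=o(1)$. By (\ref{freq}),
\begin{equation}
 \omega_j\ge[1-o(1)]\min\left\{(j-\tfrac12)\pi/b,\;N^{1/8}\right\}.
\end{equation}
The oscillator entropy of such a partial wave is at most ${\cal S}([1+o(1)]b)+Ns(N^{1/8}/2)$, and the last term is $o(1)$. The function ${\cal S}$ is continuous and bounded by $Cb$. With $u=x/N$, the sum $\sum_l(2l+1)$ tends to $(A\mu^2/2\pi)\int_0^1u\,du$. Therefore
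\begin{equation}
 S\le[c_*+o(1)]A\mu^2 .
 \label{upper}
\end{equation}

{\it The lower bound.} Consider any wall, with parameters $\lambda,\sigma_i,\Omega_i$, that satisfies the weaker condition
\begin{equation}
 |\Lambda(n)-H(n)|\le\eta\equiv CNe^{-4N}\qquad(0\le n\le N,\;x\le N).
 \label{weak}
\end{equation}
Fix $j$ and a partial wave with $N^{1/3}\le x\le N$, and let $\omega_*^2=\bar\Omega_j^2+1/N$. We claim that for large $N$ the wall has at least $j$ oscillators with $\Omega_i<\omega_*$.

Suppose it has fewer. By the eigenvalue characterization of the nodes, there is a $j$-dimensional space of real even polynomials $Q$, of degree at most $N-2$, on which $\int\omega^2Q^2d\varpi\le\bar\Omega_j^2\int Q^2d\varpi$. Choose one that vanishes at every $\Omega_i<\omega_*$, and normalize it by $\int Q^2d\varpi=1$. Expand in partial fractions,
\begin{equation}
 R(\omega)\equiv\frac{(\omega_*^2-\omega^2)Q(\omega)^2}{\Pi(\omega)}
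 =\sum_{n=1}^Nd_n\frac{n^2}{n^2+\omega^2}.
\end{equation}
Equations (\ref{spectral}) and (\ref{Lambda}) give
\begin{align}
 \sum_nd_n[H(n)-H(0)]&=\int(\omega_*^2-\omega^2)Q^2d\varpi\ge\frac1N,\nonumber\\
 \sum_nd_n[\Lambda(n)-\Lambda(0)]&=\sum_i\sigma_iR(\Omega_i)\le0 .
\end{align}
Subtracting and using (\ref{weak}), we find
\begin{equation}
 1/N\le2\eta\sum_n|d_n| .
 \label{contra}
\end{equation}

It remains to bound the coefficients. Taking residues gives
\begin{equation}
 |d_n|=\frac{2(\omega_*^2+n^2)\,Q(in)^2}{(N+n)!\,(N-n)!}.
\end{equation}
The function $Q(i\nu)/E(\nu)$ is analytic in the right half-plane and vanishes at infinity. Cauchy's formula, the Schwarz inequality and (\ref{BS}) give
\begin{equation}
 \frac{Q(in)^2}{E(n)^2}\le\frac{1}{4\pi n}\int_{-\infty}^\infty\frac{Q^2d\omega}{|E(i\omega)|^2}
 =\frac{1+o(1)}{4n}\le1 .
\end{equation}
Also $E(n)\le(1+n)_NI_0(x)\le e^N(N+n)!/n!$, and $\omega_*\le N$ by (\ref{freq}). Using $\binom{N+n}{n}\le2^{N+n}$, we obtain
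\begin{equation}
 \sum_n|d_n|\le4N^2e^{2N}\sum_n\binom{N+n}{n}\binom Nn\le4N^2(6e^2)^N .
\end{equation}
Then (\ref{contra}) reads $1\le CN^4(6/e^2)^N$. This is false for large $N$, because $e^2>6$, and the claim follows.

Restricting (\ref{energy}) to $\psi=0$ leaves independent oscillators of frequencies $\Omega_i$. By min-max, the $j$th normal frequency of the coupled system is therefore below $\omega_*=[1+o(1)](j-\frac12)\pi/b$. Sum $s$ over $j\le J$ and over partial waves, take the limit, and then let $J\to\infty$. The result is
\begin{equation}
 S\ge[c_*-o(1)]AN^2/\alpha^2
 \label{lower}
\end{equation}
for every wall that obeys (\ref{weak}). Together with (\ref{upper}), this proves (II).

{\it Accuracy and entropy.} For the lower bound in (III), put $\alpha=a$ and let $N$ be the largest even integer not above $\frac14\ln(1/\epsilon)$. Since $g_{nl}(0,0)=1/(\Lambda+D)$, an $\epsilon$-accurate wall has $|\Lambda-H|\le2\epsilon(H+D)$.

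Now $D$ is the minimum of $\int_0^Y[h'^2+(n^2+V)h^2]dy$ subject to $h(0)=1$ and $h(Y)=0$. For $n,x\le N$ the trial function $\max(1-Ny,0)$ gives $D\le CN$, and (\ref{Hbounds}) gives $H\le2N$. So (\ref{weak}) holds, and (\ref{lower}) is the required bound.

For the upper bound, place the wall (\ref{Gauss}) at $\alpha=a/e$, with $N$ the least even integer not below $\frac12\ln(2/\epsilon)$. Together with the layer $0<y<1$ it forms a wall at altitude $a$, with the same normal modes.

On its surface $1/g^{HH}_{nl}=\psi_{|n|}'/\psi_{|n|}-\chi'/\chi$. The first term is at most $\sqrt{n^2+V(1)}$, by the argument that gave (\ref{Hbounds}). It is therefore at most the second, by (\ref{decay}). Hence, whenever $\gamma_{nl}\ne0$,
\begin{equation}
 \left|\frac{g_{nl}}{g^{HH}_{nl}}-1\right|\le\frac{2|\chi(1)\chi'(1)|}{D}
 =\frac{2W(1)}{W(0)}\le2e^{-2N}\le\epsilon .
\end{equation}
The entropy is bounded by (\ref{upper}) with $\mu=eN/a$. This completes the proof of (III).

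\section{Summary and discussion}
\label{sec:summary}

Mukohyama and Israel proposed that a reflecting object can have the entropy of a black hole and a Hartle-Hawking exterior at the same time. Ordinary mirrors fail this test, because of their own vacuum polarization. The wall (\ref{Gauss}), with the parameters (\ref{choice}), passes it. The proof holds in the full curved background and uses neither the WKB approximation nor a gas picture.

The role of the entropy changes in the process. It is easy to give a wall entropy by adding oscillators. Statement (II) shows that a wall {\it must} have entropy at least $c_*A\mu^2$ if it is to be invisible up to momentum $\mu$. The area law is thus forced by the smoothness of the exterior. Its coefficient is independent of the altitude throughout the range $\mu^{-1}\ll\alpha\ll\sqrt{r_0/\mu}$, whose upper end is the compactness scale of Ref.~\cite{Mathur}. Nearly all of this entropy belongs to the oscillators of the wall, in line with the proposals of Refs.~\cite{GKP,Terashima}.

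The results have definite limits. The factor $\frac14$ in $S_{BH}$ is still imposed, now through the choice of $\mu$. As in the original model, we do not describe the stresses inside the wall or what supports it; these include the field stresses in the layer $\alpha<z<e\alpha$. We have treated a free scalar field in equilibrium, and a wave sent in from outside still returns as an echo. The lower bounds concern the two-point function. They do not exclude a lower wall for which only the mean stress is small, through cancellations between partial waves. Finally, the constant in (II) is sharp, but the two constants in (III) differ by a factor $4e^2$.

\appendix

\section{Dirichlet and Neumann walls}

Here we derive (\ref{DN}) in the curved background. The Dirichlet coefficient agrees with Eq.~(4.14) of Romeo and Saharian~\cite{RS} for a cylinder in flat space, whose azimuthal pressure corresponds to $-\Delta\rho$.

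By (\ref{decay}) we have $-v'/v\ge|n|$, so the bracket in (\ref{drho}) is non-negative. For a Dirichlet wall $\gamma_{nl}<0$, and so $\Delta\rho<0$ everywhere. For a Neumann wall, note that the regular static solution $v_0=\psi_0/r$ obeys $(r^2v_0')'=r^2Uv_0\ge0$. It follows that $H(|n|)\ge H(0)\ge r'/r=\lambda$. Thus $\gamma_{nl}\ge0$, and $\Delta\rho>0$ everywhere.

Now let $y\to\infty$ and $z/r_0\to0$ with $u=xe^y$ fixed. By (\ref{Vprop}) and (\ref{decay}), $\chi(y_1)/\chi(y)$ tends to the decaying solution $K_n(ue^{y_1-y})/K_n(u)$ for bounded $y_1-y$. We continue it to the wall by the Volterra equation, in which $V(y_1)\le Cu^2e^{2(y_1-y)}$ justifies the limit. This gives
\begin{align}
 n=0:&\qquad\chi(y)\simeq K_0(u)/y,\quad D\simeq1/y,\quad H\simeq x^2/2,\nonumber\\
 n=\pm1:&\qquad\chi(y)\simeq xK_1(u),\quad D\simeq1,\quad H\simeq1 .
\end{align}
The Neumann value of $\lambda$ is $O(\alpha^2/r_0^2)=o(x^2)$. Hence $\gamma_{0l}\simeq-y$ for the Dirichlet wall. For the Neumann wall $\gamma_{0l}\simeq x^2y^2/2$ and $\gamma_{\pm1,l}\simeq\frac12$.

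To take the limit inside the sum, note that (\ref{decay}) and (\ref{point}) give $w(y)\le Ce^{-cu}W(y-2)$. For $n\ne0$ this implies
\begin{equation}
 |\gamma_{nl}|w\le Ce^{-2|n|(y-2)-cu}.
\end{equation}
For $n=0$, Eq.~(\ref{decay}) gives $W(y-2)\le C\chi'(y-2)^2/u$, and convexity gives $|\chi'(y-2)|\le\min\{D,1/(y-2)\}$. In the Dirichlet case we thus have $|\gamma_{0l}|w\le Ce^{-cu}/(uy)$. In the Neumann case $\gamma_{0l}\le H(0)/D^2\le Cx^2/D^2$, so that $\gamma_{0l}w\le Cue^{-2y-cu}$.

Dominated convergence now applies, with $\sum_l(2l+1)\to2(r_0/z)^2\int u\,du$. Only $n=0$ contributes at leading order for the Dirichlet wall, and only $|n|\le1$ for the Neumann wall. Using $(dK_n/du)^2-n^2K_n^2/u^2=K_{n-1}K_{n+1}$, we obtain
\begin{align}
 \Delta\rho_{Dir}&\simeq-\frac{1}{8\pi^2z^4y}\int_0^\infty u^3(K_0^2+K_1^2)\,du,\nonumber\\
 \Delta\rho_{Neu}&\simeq\frac{\alpha^2}{16\pi^2z^6}\int_0^\infty u^5(K_0^2+3K_1^2+2K_0K_2)\,du .
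\end{align}
The integrals equal $1$ and $32/3$ (Eq.~6.576.4 of Ref.~\cite{GR}), which gives (\ref{DN}).

Since $\Delta\rho$ has one sign, the mass outside any fixed large multiple of $\alpha$ has magnitude at least a constant times $A\kappa/\alpha^2$. This is the order of the thermal mass per field, $A\kappa/(960\pi^2\alpha^2)$, whose sum over fields is $3M/8$ at 't~Hooft's altitude.

\end{document}
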